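# A short proof of the line theorem for surfaces with light-like points, and the $C^2$ case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Umehara and Yamada, extending a theorem of Klyachin, proved a dichotomy for $C^3$ surfaces in Lorentz–Minkowski 3-space whose mean curvature vector extends in a $C^1$ way across a light-like point. Near that point, the light-like set either is a non-degenerate null curve or contains a light-like line segment. We prove both alternatives in a few lines, by following one gradient line of the height function and using uniqueness for linear ordinary differential equations. A variant of the argument works for $C^2$ hypersurfaces in any Lorentzian manifold, under a weaker curvature hypothesis whose exponent is sharp. This answers a question of Umehara and Yamada.

## 1. Introduction

Let $\mathbb R^3_1$ have coordinates $(t,x,y)$ and signature $(-++)$. Near a light-like point, a surface is a graph $F(x,y)=(f(x,y),x,y)$. Put

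$$
B=1-f_x^2-f_y^2,\qquad
A=(1-f_x^2)f_{yy}+2f_xf_yf_{xy}+(1-f_y^2)f_{xx}.
$$

A point is space-like, time-like or light-like according as $B>0$, $B<0$ or $B=0$. A light-like point is *degenerate* if $\nabla B=0$ there. Where $B\ne0$, the mean curvature is $H=A/(2|B|^{3/2})$, and the mean curvature vector is, up to sign, $\frac{A}{2B^2}(1,f_x,f_y)$.

A regular curve $\sigma$ is *null* if $\sigma'$ is light-like. A null curve is *non-degenerate* if $\sigma'$ and $\sigma''$ are everywhere linearly independent.

The following is the main theorem of [UY1]. It is Theorem 3.2 in the version of July 2017.

**Theorem 1 (Umehara–Yamada).** *Let $f$ be a $C^3$ function near $o\in\mathbb R^2$ with $B(o)=0$. Suppose that $A=\varphi B^2$ for some $C^1$ function $\varphi$.*

*(a) If $\nabla B(o)\neq0$, then near $o$ the image $F(\{B=0\})$ is a non-degenerate null regular curve of class $C^3$.*

*(b) If $\nabla B(o)=0$, then $F(\{B=0\})$ contains a light-like line segment passing through $F(o)$.*

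In [UY1], the graph is also normalized at $o$ and $\{B\neq0\}$ is assumed dense. We need neither condition.

### Previous results and proofs

Klyachin [Kl] proved the case $A=0$. I have not had access to the full text of [Kl], and rely on the accounts of it in [UY1, UY2, UY3].

In [UY1], part (a) is quoted from Honda, Koiso, Kokubu, Umehara and Yamada [HKKUY]. For part (b), a division lemma is used to write $f=a_0(y)+a_1(y)x+\frac12h(x,y)x^2$. This expansion is substituted into the equation and its $x$-derivative, giving a coupled nonlinear second-order system for $(a_0,a_1)$. The system is put in normal form, shown to be locally Lipschitz, and compared with an explicit solution.

In [UY2], the method is extended, using Fermi coordinates, to $C^4$ hypersurfaces of a Lorentzian manifold that satisfy $A=\varphi B$ with $\varphi\in C^2$. Non-zero constant mean curvature is treated there separately, under real analyticity.

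The strongest version I know is in [UY3]. That paper notes a differentiability problem with expansions of the above kind, repairs it, and lowers the regularity from $C^4$ to $C^3$, again through a nonlinear second-order system. Its introduction states the $C^2$ case as an open problem.

### What is new

1. Section 2 gives a complete proof of both parts of Theorem 1. It needs no normalization, expansion, division lemma, nonlinear second-order system or comparison solution. Both alternatives are read off from the single formula (3).
2. Section 3 proves the theorem for $C^2$ hypersurfaces in any Lorentzian manifold, assuming only that $|H|\,|B|^{1/2}$ is bounded (Theorem 2). This contains [UY2, Theorem A and Corollary C] and the theorem of [UY3], and it solves the open problem of [UY3].

The two sections are logically independent.

The ingredients have precedents. The identity $A=B\Delta f-\frac12\nabla f\cdot\nabla B$ is recorded in [UY2]. Studying $|\nabla f|$ along gradient lines is Aronsson's method for the $\infty$-Laplace equation [Ar]. Formula (7) below is the classical reason why null hypersurfaces are ruled by null geodesics; see, for example, [Ga]. Projecting the normal along a transversal field is standard for hypersurfaces of varying causal type [MS]. The observation made here is that the curvature hypothesis is a *linear* transport equation, or inequality, for $B$. It therefore propagates both the zeros of $B$ and its degenerate zeros.

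## 2. Proof of Theorem 1

In this section, the gradient $\nabla$, the Hessian $\nabla^2$, the Laplacian $\Delta$ and the dot product are those of the Euclidean $xy$-plane. The definitions of $A$ and $B$ give

$$
\nabla B=-2(\nabla^2f)\nabla f,\qquad
A=B\,\Delta f+\nabla f\cdot(\nabla^2 f)\nabla f. \tag{1}
$$

Hence the hypothesis $A=\varphi B^2$ reads

$$
\nabla f\cdot\nabla B=\psi B,\qquad\text{where }\ \psi:=2(\Delta f-\varphi B)\in C^1. \tag{2}
$$

Let $c(s)$, for small $|s|$, be the gradient line given by $c'=\nabla f(c)$ and $c(0)=o$. Put $\sigma=F\circ c$. Both curves are $C^3$, because $\nabla f$ is $C^2$.

By (2), the function $\beta=B\circ c$ solves the linear equation $\beta'=\psi(c)\beta$ with $\beta(0)=0$. So $B=0$ along $c$. Consequently $|c'|=1$ and $(f\circ c)'=|\nabla f(c)|^2=1$. Also $c''=(\nabla^2f)\nabla f=-\frac12\nabla B$ along $c$, by (1). Thus

$$
\sigma'=\bigl(1,\nabla f(c)\bigr),\qquad
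\sigma''=\bigl(0,-\tfrac12\nabla B(c)\bigr). \tag{3}
$$

In particular, $\sigma$ is a null regular curve in $F(\{B=0\})$ through $F(o)$.

**(a)** Suppose $\nabla B(o)\ne0$. By the implicit function theorem, $\{B=0\}$ is an embedded curve near $o$. The regular curve $c$ lies in it, and therefore parametrizes it near $o$. By (3), $\sigma'$ and $\sigma''$ are linearly independent for small $|s|$.

**(b)** Suppose $\nabla B(o)=0$. The gradient of (2) is

$$
(\nabla^2B)\nabla f+(\nabla^2f)\nabla B=\psi\nabla B+B\nabla\psi .
$$

Since $B=0$ along $c$, the vector $w=\nabla B\circ c$ solves the linear equation

$$
w'=\bigl(\psi(c)I-\nabla^2f(c)\bigr)w,\qquad w(0)=0,
$$

whose coefficients are continuous. So $w\equiv0$, and $\sigma''\equiv0$ by (3). Hence $\sigma$ is a light-like line segment. ∎

The proof also shows that the segment in (b) consists of degenerate light-like points.

## 3. $C^2$ hypersurfaces in a Lorentzian manifold

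Let $(M,g)$ be a smooth Lorentzian manifold of dimension $n+1\ge3$, with Levi-Civita connection $D$. Let $F:U\to M$ be a $C^2$ immersion of an open set $U\subset\mathbb R^n$, and let $B_F$ be the determinant of its first fundamental form.

The function $B_F$ is $C^1$, and its zeros are the light-like points. A light-like point is *degenerate* if $dB_F=0$ there. The mean curvature $H$ is defined, up to sign, on $\{B_F\ne0\}$.

**Theorem 2.** *Let $o$ be a light-like point of the $C^2$ immersion $F$. Suppose that*

$$
|H|\,|B_F|^{1/2}\ \text{ is bounded on }\{B_F\neq0\}\text{ near }o. \tag{4}
$$

*Then there is a regular $C^2$ curve $c:(-\varepsilon,\varepsilon)\to\{B_F=0\}$ with $c(0)=o$ such that $\sigma=F\circ c$ is null and the following hold.*

*(a) If $dB_F(o)\ne0$, then $\sigma'$ and $D_{\sigma'}\sigma'$ are linearly independent. If moreover $n=2$, then $c$ parametrizes the light-like set near $o$.*

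*(b) If $dB_F(o)=0$, then $c$ consists of degenerate light-like points, and $\sigma$ is a light-like geodesic after reparametrization.*

In the notation of [UY2, UY3], one has $H=A_F/(n|B_F|^{3/2})$. So (4) holds whenever $A_F=\varphi B_F$ with $\varphi$ continuous, which is the $C^2$ version of their hypothesis. It also holds whenever $H$ is bounded, in particular for any constant mean curvature.

At this regularity we cannot differentiate (2). We compare neighbouring trajectories instead.

**Lemma 3.** *Let $X$ be a $C^1$ vector field and $b$ a $C^1$ function near $o\in\mathbb R^n$, with $b(o)=0$. Suppose that, for some constant $K$, we have $|Xb|\le K|b|$ wherever $b\ne0$. Let $c$ be the integral curve of $X$ with $c(0)=o$. Then $b(c(s))=0$ for small $|s|$. If $db_o=0$, then also $db_{c(s)}=0$ for small $|s|$.*

*Proof.* The inequality $|Xb|\le K|b|$ holds everywhere. Indeed, it extends by continuity to the closure of $\{b\ne0\}$, and off that closure $b$ vanishes locally.

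Since $X$ is $C^1$, its flow $\Phi_s$ is defined on a fixed neighbourhood of $o$ for small $|s|$, and each $\Phi_s$ is a $C^1$ diffeomorphism onto its image [Ha, Chapter V]. Gronwall's inequality, applied to $s\mapsto b(\Phi_s(p))$, gives

$$
|b(\Phi_s(p))|\le e^{K|s|}\,|b(p)|. \tag{5}
$$

Taking $p=o$ proves the first claim.

If $db_o=0$, then $|b(p)|/|p-o|\to0$ as $p\to o$. By (5), the same is true of $b\circ\Phi_s$. Hence $db_{c(s)}\circ(d\Phi_s)_o=0$. Since $(d\Phi_s)_o$ is invertible, $db_{c(s)}=0$. ∎

For graphs in $\mathbb R^3_1$, this already settles the $C^2$ case. By (1), condition (4) gives $|\nabla f\cdot\nabla B|\le K|B|$ on $\{B\neq 0\}$ near $o$. So Lemma 3, with $X=\nabla f$ and $b=B$, replaces the two linear equations of Section 2, and (3) finishes the proof. In general, we need a vector field to play the role of $\nabla f$.

*Proof of Theorem 2.*

**Set-up.** After shrinking $U$, we can choose smooth coordinates $(x_0,\dots,x_n)$ on $M$ in which $S=F(U)$ is the graph $x_0=f(x_1,\dots,x_n)$ of a $C^2$ function. A $C^2$ change of parameters multiplies $B_F$ by a positive $C^1$ function. Such a factor changes neither condition (4), nor the zeros of $B_F$, nor its degenerate zeros. So we may take $F(x)=(f(x),x)$ and identify $U$ with $S$.

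On a neighbourhood of $F(o)$ in $M$, define

$$
u=f(x_1,\dots,x_n)-x_0,\qquad N=\operatorname{grad}u,\qquad b=-g(N,N),\qquad X=N-b\,\partial_0,
$$

where $\partial_0=\partial/\partial x_0$. Then $N$, $b$ and $X$ are $C^1$. The field $N$ is nowhere zero and spans $(T_pS)^\perp$ at every $p\in S$. The field $X$ is tangent to $S=\{u=0\}$, because $Xu=g(N,N)+b=0$.

Let $G$ be the matrix of $g$ in the $C^2$ chart $(u,x_1,\dots,x_n)$. The $(u,u)$ entry of $G^{-1}$ is $g(N,N)=-b$. On $S$, Cramer's rule shows that this entry equals $B_F/\det G$. Since $\det G<0$, we get $B_F=|\det G|\,b$ on $S$. The factor $|\det G|$ is positive and $C^1$, so we may replace $B_F$ by $b|_S$ throughout.

**The transport inequality.** Where $b\ne0$, the field $|b|^{-1/2}N$ has unit length and is normal to $S$. Its divergence along $S$ is therefore $\pm nH$. Expanding the divergence gives

$$
n\,|H|\,|b|^{1/2}=\Bigl|\operatorname{div}N-\frac{Nb}{2b}\Bigr|\qquad\text{on }S\cap\{b\neq0\}. \tag{6}
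$$

The functions $\operatorname{div}N$ and $\partial_0b$ are continuous. So (4) and (6) show that

$$
\frac{Xb}{b}=\frac{Nb}{b}-\partial_0b
$$

is bounded on $S\cap\{b\ne0\}$ near $o$. Thus Lemma 3 applies to $X|_S$ and $b|_S$, which are $C^1$ in the coordinates $(x_1,\dots,x_n)$.

**The curve.** Let $c$ be the integral curve of $X|_S$ through $o$. It is $C^2$, and $b=0$ along it by Lemma 3. Hence $\sigma'=X=N$ along $\sigma$, and $\sigma$ is regular and null.

The Hessian of $u$ is symmetric, so $g(D_NN,Y)=g(D_YN,N)=-\frac12Yb$ for every vector $Y$. Therefore

$$
D_{\sigma'}\sigma'=-\tfrac12\operatorname{grad}b. \tag{7}
$$

Since $N$ spans $(TS)^\perp$, it follows that $D_{\sigma'}\sigma'$ is a multiple of $\sigma'=N$ exactly at those points of $\sigma$ where $d(b|_S)=0$.

In case (a), $d(b|_S)\ne0$ near $o$, which gives the linear independence. If $n=2$, the light-like set is an embedded curve near $o$, and the regular curve $c$ parametrizes it.

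In case (b), Lemma 3 gives $d(b|_S)=0$ along $c$. So all points of $c$ are degenerate, and $D_{\sigma'}\sigma'=\kappa\sigma'$ for some function $\kappa$. This function is continuous, because $\sigma$ is $C^2$ and regular. In a parameter $\tau$ with $d\tau/ds=\exp\int_0^s\kappa$, the curve $\sigma$ is a geodesic. ∎

## 4. Two examples

**The exponent in (4) is sharp.** For an integer $k\ge2$, consider the graph of $f=y+y^{k+1}/(k+1)$ in $\mathbb R^3_1$. Here

$$
B=-y^k(2+y^k),\qquad A=ky^{k-1},
$$

so $|H|\,|B|^{1/2+1/k}$ is bounded near the origin. The light-like points near the origin are those with $y=0$, and all of them are degenerate. Their image lies on the space-like $x$-axis, which contains no null curve. Since $k$ is arbitrary, the exponent $1/2$ in (4) cannot be replaced by any larger number, even for real analytic surfaces.

**The $C^2$ case does not reduce to the $C^3$ case by regularity.** Let $h$ be any $C^2$ function with $h'(0)=0$. The well-known graph $f=y+h(x)$ has $A=0$ and $B=-h'(x)^2$. It is thus a zero mean curvature surface with a degenerate light-like point at the origin, and it is no smoother than $h$.
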